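\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\qin}{\quad\in\quad}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{3}\bigr)}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tr}{tr}

\title{Chromatic Cardinalities at the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

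\begin{document}
\maketitle

\begin{abstract}
The higher semiadditive cardinality of a $\pi$-finite $p$-space $A$ at the Lubin--Tate spectrum $E_n$ is known to be a natural number. We study its lift to the $K(n)$-local and $T(n)$-local spheres. At height $2$ and odd primes we give an exact formula. In the $K(2)$-local sphere it is a sum, over the irreducible characters of $\pi_1A$, of powers of the single unit $u=|B^2C_p|$. We prove that $u\neq 1$ there if and only if $p=3$, so that non-rational cardinalities exist at an odd prime. At the prime $2$ we produce non-rational cardinalities at every positive height.
\end{abstract}

\section{Introduction}

To add up a finite family of maps, one needs a category in which finite sums and finite products agree. Hopkins and Lurie \cite{HL} discovered that the $K(n)$-local category allows much more. There, a family of maps can be integrated over any \emph{$\pi$-finite} space, that is, a space with finitely many components and finitely many non-zero homotopy groups, all finite. Carmeli, Schlank and Yanovski \cite{TeleAmbi} proved the same for the $T(n)$-local category. The simplest integral is that of the constant function $1$. For a $\pi$-finite space $A$ and a $T(n)$-local commutative ring spectrum $R$, it is an element
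\[
    |A|_R=\int_A 1 \qin \pi_0R,
\]
called the \emph{cardinality} of $A$. Ring maps preserve it. We consider \emph{$p$-spaces}, by which we mean $\pi$-finite spaces whose homotopy groups are $p$-groups.

\begin{example}[{\cite{AmbiHeight}}]
At height $0$ one obtains the homotopy cardinality of Baez and Dolan. For connected $A$ it is the rational number $|A|_0=\prod_{i\ge1}|\pi_iA|^{(-1)^i}$.
\end{example}

At positive heights, the answer is known for the Lubin--Tate spectrum $E_n$ over $\overline{\FF}_p$. Write $LA$ for the free loop space.

\begin{example}[{Ben-Moshe--Carmeli--Schlank--Yanovski \cite{Card}}]
For a $p$-space $A$ one has $|A|_{E_{n+1}}=|LA|_{E_n}$, and therefore
\begin{equation}\label{eq:loops}
    |A|_{E_n}=|L^nA|_0 \qin \mathbb{N}.
\end{equation}
With $p$-adic loops, \eqref{eq:loops} extends to all $\pi$-finite spaces, the value now lying in $\ZZ_{(p)}$. This is due to Lurie \cite{Ell3} and Ben-Moshe \cite{BM}.
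\end{example}

Cardinalities are defined already at the spheres $\Sph_{T(n)}$ and $\Sph_{K(n)}$, and the map $\pi_0\Sph_{K(n)}\to\pi_0E_n$ forgets the nilpotent elements. Call an element \emph{rational} if it comes from $\ZZ_{(p)}$. Then \eqref{eq:loops} holds at the sphere exactly when the cardinality there is rational. The work of Barthel, Schlank, Stapleton and Weinstein \cite{BSSW} and of Ragimov \cite{Rag} describes the $K(n)$-local situation after inverting $p$. Integrally, only height $1$ has been worked out.

\begin{example}[{Carmeli--Yuan \cite[Theorem A]{CY}}]\label{ex:CY}
Let $A$ be a connected $p$-space. If $p$ is odd then $|A|_{\Sph_{K(1)}}=1$. If $p=2$ then
\[
    |A|_{\Sph_{K(1)}}=1+\log_2(|A|_0)\cdot\eta\zeta,
\]
where $\eta$ is the Hopf map and $\zeta\in\pi_{-1}$ is the class of Devinatz and Hopkins. As reported in \cite{Card}, Y.~Li extended this computation to all $\pi$-finite spaces.
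\end{example}

To our knowledge, no non-rational cardinality has been found at an odd prime, or at a height above $1$. Our first result lifts \eqref{eq:loops} to the sphere at height $2$. Put
\[
    u=|B^2C_p|,\qquad d_j=\dim\Sph_{T(2)}[\omega_{p^j}] \qin \pi_0\Sph_{T(2)},
\]
where $\Sph_{T(2)}[\omega_{p^j}]$ is the higher cyclotomic extension of \cite{Cyclo} and $d_0=1$. The element $u$ is a unit.

\begin{theorem}\label{thm:formula}
Let $p$ be odd and let $A$ be a connected $p$-space with fundamental group $G$. Write $\QQ[G]\simeq\prod_iM_{m_i}(\QQ(\mu_{p^{j_i}}))$. Then
\[
    |A|_{\Sph_{T(2)}}=\sum_i d_{j_i}\,u^{\log_p(m_i|A|_0)},
    \qquad
    |A|_{\Sph_{K(2)}}=\sum_{\chi\in\Irr(G)}u^{\log_p(\chi(1)|A|_0)}.
\]
\end{theorem}

In $E_2$ we have $u=1$, and the second sum becomes the number of conjugacy classes of $G$, which is $|L^2A|_0$. So everything that $E_2$ forgets about $K(2)$-local cardinalities of $p$-spaces is carried by $u$. Our second result decides when something is forgotten.

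\begin{theorem}\label{thm:three}
Let $p$ be odd. Then $|B^2C_p|\neq1$ in $\pi_0\Sph_{K(2)}$ if and only if $p=3$.
\end{theorem}

\begin{example}
Let $p=3$ and put $\nu(A)=\sum_\chi\log_3(\chi(1)|A|_0)$. Since $u-1$ is nilpotent in $\pi_0\Sph_{K(2)}$, Theorem~\ref{thm:formula} gives
\[
    |A|_{\Sph_{K(2)}}-|L^2A|_0=(u-1)\bigl(\nu(A)+\text{a nilpotent}\bigr).
\]
Hence $|A|_{\Sph_{K(2)}}$ is not rational when $3\nmid\nu(A)$. For instance, a non-abelian group $G$ of order $27$ has $|BG|_{\Sph_{K(2)}}=9u^{-3}+2u^{-2}\neq 11$.
\end{example}

At the prime $2$, the phenomenon of Example~\ref{ex:CY} persists at all heights.

\begin{theorem}\label{thm:two}
Let $p=2$ and $n\ge1$. Let $A_j=(B^nC_{2^j})_{hC_2}$, where $C_2$ acts by inversion. Then
\[
    |LA_3|-|LA_2|=2+\eta\zeta \qin \pi_0\Sph_{K(n)},
\]
and $\eta\zeta\neq0$. In particular, one of these two cardinalities is not rational.
\end{theorem}

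A cardinality that is not rational in $\Sph_{K(n)}$ is not rational in $\Sph_{T(n)}$ either. Together with Example~\ref{ex:CY}, the theorems give the following.

\begin{cor}\label{cor:iff}
Let $n\ge1$, and assume that $n\le2$ or $p=2$. Then \eqref{eq:loops} holds in $\pi_0\Sph_{K(n)}$ for all $p$-spaces if and only if $p-1$ does not divide $n$.
\end{cor}

\begin{rem}
It is natural to ask whether Corollary~\ref{cor:iff} holds for all $n$ and $p$. We do not settle this. For odd $p$ and $n\ge3$ we know the answer only when $2(p-1)>n^2$, where $\pi_0\Sph_{K(n)}=\ZZ_p$. We also do not determine the $d_j$ for $j\ge 2$, or $u$ for $p\geq5$, in the telescopic sphere.
\end{rem}

Theorem~\ref{thm:formula} is Mednykh's formula for the number of $G$-covers of a surface, with $u$ in place of $p$ raised to the Euler characteristic. Its proof runs Roquette's reduction to cyclic groups \cite{Roq} using the idempotents of \cite{Cyclo}.

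For Theorem~\ref{thm:three} we compute the dimension of one dualizable object in two ways. The object is an eigenspace of a Fourier transform, of the kind introduced in \cite{Fourier}, on the cochains of a group of order $3^6$. If $u=1$, a twisted form of Theorem~\ref{thm:formula} makes its dimension rational. On the other hand, we use algebraic $K$-theory to show that the first non-rational term of a dimension depends only on algebraic data. A Hattori--Stallings type trace then detects this term by a determinant at a point of Lubin--Tate space with complex multiplication. In our example the determinant is computed by quadratic Gauss sums, and it is non-trivial. The map from $K$-theory that we use was studied by Schlichtkrull \cite{Sch}.

\section{The Proofs}

\subsection{Recollections}

Rings are commutative ring spectra, and $\log=\log_p$. For a $T(n)$-local ring $R$ we work with $T(n)$-local $R$-modules, and write $R^0(A)=\pi_0(R^A)$. A map $f\colon A\to B$ of $\pi$-finite spaces has a pushforward $f_!\colon R^0(A)\to R^0(B)$. It is functorial and satisfies base change and the projection formula \cite[\S3]{TeleAmbi}. We put $|f|=f_!1$. The Morava stabilizer group contains $\mathcal O_D^\times$, where $D$ is the division algebra of invariant $1/n$ over $\QQ_p$. We use the following facts.

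\begin{itemize}
\item[(R1)] The norm map identifies $R[A]$ with $R^A$, and this module is self-dual via $\int_A$. A kernel $\kappa\in R^0(A\times A)$ defines an endomorphism, whose trace is the integral of $\kappa$ over the diagonal. In particular $\dim R[A]=|LA|$ \cite[\S3.3]{TeleAmbi}.

\item[(R2)] The element $|B^nC_p|$ is a unit, and $R^0(B^dC_p)=\pi_0R$ for $d>n$ \cite{AmbiHeight}. Tensoring with $E_n$ is conservative on dualizable $T(n)$-local spectra \cite{TeleAmbi}. If $R$ is $K(n)$-local, the kernel of $\pi_0R\to\pi_0(E_n\otimes R)$ consists of nilpotents \cite[\S10]{Mat}. Torsion elements of $\pi_0$ of a $K(n)$-local $E_n$-algebra are nilpotent \cite{MNN}.

\item[(R3)] For $\Sph=\Sph_{T(n)}$ there are $(\ZZ/p^j)^\times$-Galois extensions $\Sph[\omega_{p^j}]$ and equivariant decompositions
\[
    \Sph[B^nC_{p^j}]\simeq\Sph[B^nC_{p^{j-1}}]\times\Sph[\omega_{p^j}].
\]
After $K(n)$-localization, these extensions are classified by a character that restricts to the reduced norm on $\mathcal O_D^\times$, and they split over $E_n$ \cite{Cyclo}. A map $\Sph[\omega_{p^j}]\to R$ gives a \emph{primitive root of unity} $\omega\in R^0(B^nC_{p^j})$. It satisfies $\omega(x+y)=\omega(x)\omega(y)$ and $\int_{B^nC_p}\omega=0$.

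\item[(R4)] The ring $E_n^*(A)[1/p]$ is even, and $E_n^0(A)[1/p]$ is finite \'etale over $\pi_0E_n[1/p]$. Let $\pi_0E_n\to\Omega$ be a map to an algebraically closed field of characteristic $0$. Let $T\simeq\ZZ_p^n$ be the Pontryagin dual of the $\Omega$-points of the $p$-divisible group. Then $E_n^0(A)\otimes\Omega$ is the ring of functions on $\pi_0\Map(BT,A)$. The map $f_!$ becomes summation over homotopy fibers, weighted by homotopy cardinality \cite{HKR,Ell3,BM}.
\end{itemize}

Let $S_\infty$ be the cyclotomic extension of $\Sph_{K(n)}$ with Galois group $\ZZ_p^\times$ for odd $p$, and $\ZZ_2^\times/\{\pm1\}$ for $p=2$. A topological generator gives an action of $\ZZ$ with $S_\infty^{h\ZZ}\simeq\Sph_{K(n)}$ \cite[\S8]{DH}, \cite{Wes}. The class $\zeta$ is the image of the class of the $(-1)$-cell under the resulting map $\Sph^{B\ZZ}\to\Sph_{K(n)}$ from the cochains on the circle.

\begin{lem}\label{lem:cyc}
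The subextension of $S_\infty$ of degree $m$ has dimension $m+(m-1)\eta\zeta$. For odd $p$ this equals $m$.
\end{lem}

\begin{proof}
Base change to $S_\infty$ turns the extension into the permutation module on a $\ZZ$-orbit of size $m$. Its dimension therefore comes from the dimension of that permutation module over the sphere. This is the element of $\pi_0\Sph^{B\ZZ}=\ZZ\oplus\pi_1\Sph$ given by the size of the orbit and the sign of an $m$-cycle.
\end{proof}

\subsection{The formula at height two}

Now let $n=2$ and let $p$ be odd.

\begin{lem}\label{lem:fiber}
If $f$ is a map of connected $p$-spaces with simply connected fiber $F$, then $|f|=u^{\log|F|_0}$.
\end{lem}

\begin{proof}
Let $d\ge2$. By (R2), the element $|\mathrm{pt}\to B^{d+1}C_p|$ is the constant $|B^dC_p|$. Integrating it gives $|B^dC_p|\,|B^{d+1}C_p|=1$, so $|B^dC_p|=u^{(-1)^d}$. A $p$-group acts nilpotently on a $p$-group. Hence $f$ is a composite of pullbacks of such maps $\mathrm{pt}\to B^{d+1}C_p$, and the constants multiply.
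\end{proof}

Let a $p$-group $\Gamma$ act on an abelian $p$-group $C$. The norm map identifies $R^0((B^2C)_{h\Gamma})$ with $\pi_0R[B^2C]^{h\Gamma}$, and the product of the group ring becomes convolution over $B\Gamma$. When $\Gamma$ is trivial, convolution with $f$ has the kernel $f(x-y)$. So by (R1),
\begin{equation}\label{eq:trace}
    \tr(f*-)=u^{\log|C|}f(0).
\end{equation}

Let $V\simeq C_p^2$, let $\Gamma\le GL(V)$ be a $p$-subgroup, and put $\cX=(B^2V)_{h\Gamma}$. For a subgroup $L\le V$ with stabilizer $\Gamma_L$, consider the maps
\[
    i_L\colon(B^2L)_{h\Gamma_L}\to\cX,\qquad j_L\colon(B^2V)_{h\Gamma_L}\to\cX.
\]

\begin{prop}\label{prop:idem}
In $R^0(\cX)$ we have
\[
    |i_0|=u^{-2}+\sum_{[L]}\bigl(u^{-1}|i_L|-u^{-2}|j_L|\bigr),
\]
where the sum is over the $\Gamma$-orbits of subgroups of order $p$.
\end{prop}

\begin{proof}
We may take $R=\Sph_{T(2)}$. For $L\le V$ put
\[
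    \epsilon_L=u^{-\log|L|}\,\bigl|(B^2L)_{h\Gamma_L}\to(B^2V)_{h\Gamma_L}\bigr| \qin \pi_0R[B^2V]^{h\Gamma_L}.
\]
Then $\epsilon_0$ is the unit for convolution. Lemma~\ref{lem:fiber}, applied to the map induced by $L\oplus L'\to L+L'$, gives $\epsilon_L*\epsilon_{L'}=\epsilon_{L+L'}$ over $\Gamma_L\cap\Gamma_{L'}$. Thus $\epsilon_V$ and the elements $\epsilon_L-\epsilon_V$ with $|L|=p$ are orthogonal idempotents. By the double coset formula, so are $\epsilon_V$ and the transfers to $\Gamma$ of the $\epsilon_L-\epsilon_V$, one for each orbit. The difference of the two sides of the claim is therefore the idempotent
\[
    e=\epsilon_0-\epsilon_V-\sum_{[L]}\mathrm{Tr}_{\Gamma_L}^\Gamma(\epsilon_L-\epsilon_V).
\]
It vanishes if the summand of $R[B^2V]$ that it cuts out does. By (R2), we may check this over $E_2$ and without the action of $\Gamma$. There $E_2[B^2V]$ is a product of copies of $E_2$, by (R3). By \eqref{eq:trace} and \eqref{eq:loops}, the trace of $\epsilon_L$ is $|B(V/L)|_{E_2}=|V/L|$. So $e$ has trace $p^2-1-(p+1)(p-1)=0$, and $e=0$.
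\end{proof}

Fix a cyclic $p$-group $Z$ and an element $\omega\in R^0(B^2Z)$. Let $G$ be a $p$-group with a homomorphism from $Z$ to its center, not necessarily injective. Then $BZ$ acts on $BG$, the quotient maps to $B^2Z$, and we put
\[
    \Phi(G)=\int_{BG/BZ}\omega.
\]
For $Z=0$ and $\omega=1$ this is $|BG|$.

\begin{cor}\label{cor:rec}
Let $V\simeq C_p^2$ be normal in $G$, and let $G_L$ denote the normalizer of $L\le V$. Then
\[
    \Phi(G)=u^{-2}\Phi(G/V)+\sum_{[L]}\bigl(u^{-1}\Phi(G_L/L)-u^{-2}\Phi(G_L/V)\bigr).
\]
\end{cor}

\begin{proof}
Let $\Gamma$ be the image of $G$ in $GL(V)$. The map $BG/BZ\to B(G/V)/BZ$ has fiber $BV$ and monodromy $\Gamma$, so it is the pullback of $i_0$ along a map to $\cX$. The pullbacks of $i_L$ and $j_L$ have total spaces $B(G_L/L)/BZ$ and $B(G_L/V)/BZ$. Pull back Proposition~\ref{prop:idem}, multiply by $\omega$, and integrate.
\end{proof}

Since $p$ is odd, every non-cyclic $p$-group has a normal subgroup isomorphic to $C_p^2$. So Corollary~\ref{cor:rec} reduces $\Phi$ to cyclic groups.

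\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:fiber} for $A\to BG$, we may assume $A=BG$. Write $\Psi(G)$ for the right-hand side of the first formula. If $G=C_{p^j}$, then (R1) and (R3) give
\[
    u^j|BG|=|LB^2G|=d_0+\dots+d_j=u^j\Psi(G).
\]
Otherwise, choose a normal $V\simeq C_p^2$. The idempotents used in Proposition~\ref{prop:idem} have classical counterparts in $\QQ[V]$, and these give
\[
    \QQ[G]\simeq\QQ[G/V]\times\prod_{[L]}M_{[G:G_L]}(Q_L),
    \qquad
    \QQ[G_L/L]\simeq\QQ[G_L/V]\times Q_L.
\]
By induction, this shows that $\QQ[G]$ has the stated form. Comparing the ratios of matrix size to group order, we get
\[
    \Psi(G)=u^{-2}\Psi(G/V)+\sum_{[L]}u^{-1}\bigl(\Psi(G_L/L)-u^{-1}\Psi(G_L/V)\bigr).
\]
This is the recursion of Corollary~\ref{cor:rec}, so $|BG|=\Psi(G)$ by induction on $|G|$.

In $\pi_0\Sph_{K(2)}$ we have $d_j=[\QQ(\mu_{p^j}):\QQ]$ by Lemma~\ref{lem:cyc}. The $i$-th factor of $\QQ[G]$ accounts for exactly $d_{j_i}$ irreducible characters, each of degree $m_i$. This gives the second formula.
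\end{proof}

We shall also need a twisted version.

\begin{cor}\label{cor:twisted}
Suppose that $R$ has primitive roots of unity of all $p$-power orders, and that $\pi_0R$ has no non-trivial idempotents. Let $\omega\in R^0(B^2Z)$ be a primitive root of unity. For every $p$-group $Q$ and every map $\alpha\colon BQ\to B^2Z$, the integral $\int_{BQ}\alpha^*\omega$ lies in the subring $\ZZ[u^{\pm1}]$ of $\pi_0R$.
\end{cor}

\begin{proof}
The integral is $\Phi(G)$ for the central extension $G$ classified by $\alpha$. By Corollary~\ref{cor:rec}, it suffices to treat $\Phi(G)$ for cyclic $G$. Then $BG/BZ$ is the fiber of a map $z\colon B^2Z\to B^2G$ of abelian groups in spaces. Since $\omega$ is multiplicative, $u^{-\log|Z|}z_!\omega$ is idempotent for convolution. By \eqref{eq:trace}, its trace is $u^{\log|G|-\log|Z|}\Phi(G)$. This trace is an integer, because $R[B^2G]$ is a product of copies of $R$ by (R3).
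\end{proof}

\subsection{An obstruction to rationality}

In this subsection and the next, $p=3$, $E=E_2$ and $k=\overline{\FF}_3$. Let $\Lambda=\pi_0E$, with maximal ideal $\mm$, and put $\Lambda(i)=\pi_{2i}E$. For a $\Lambda$-module $M$, write $M(i)=M\otimes_\Lambda\Lambda(i)$ and $\overline M=M/\mm M$.

Let $O=\ZZ_3[\xi]$, where $\xi$ is a primitive cube root of unity, and put $\varpi=\xi-\xi^{-1}$, so that $\varpi^2=-3$. Embed $O$ in $\mathcal O_D$. The elements
\[
    \sigma=\xi,\qquad g=\exp(3\varpi)
\]
generate a discrete group $H\simeq C_3\times\ZZ$, which acts trivially on $\pi_*E/\mm$. Put
\[
    R=E^{h(\{\pm1\}\times H)}.
\]
All elements of $\{\pm1\}\times H$ have reduced norm $1$, and idempotents of $\pi_0R$ are detected in $\Lambda$. So $R$ satisfies the hypotheses of Corollary~\ref{cor:twisted}.

By Lubin--Tate theory \cite{LT}, the formal group with its $O$-action lifts uniquely to a formal $O$-module over $\breve O=W(k)[\xi]$. Its classifying map $\Lambda\to\breve O$ is $O^\times$-invariant, and $a\in O^\times$ acts on $\Lambda(1)\otimes_\Lambda\breve O$ by $a^{\pm1}$. At this point, the group $T$ of (R4) is free of rank one over $O$. Put $F=\breve O[1/3]$.

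We use the computation of Hopkins and Miller, for which see \cite[\S3]{GHMR}:
\begin{equation}\label{eq:HM}
    \widehat H^*(C_3;\pi_*E)=k[b^{\pm1},\Delta^{\pm1},\alpha]/(\alpha^2).
\end{equation}
Here $b\in\widehat H^2(C_3;\Lambda)$ comes from $H^2(C_3;\ZZ)$, and $\Delta$ is an invariant unit in $\Lambda(3)$. The class $\alpha\in\widehat H^1(C_3;\Lambda(2))$ detects $\alpha_1$ and is non-zero modulo $\mm$. In the Tate spectral sequence, $d_5(b)$ is a non-zero multiple of $\alpha b^3$.

An \emph{$H$-module} will mean a finitely generated $\Lambda$-module $M$ with a semilinear $H$-action such that $g$ is unipotent on $\overline M$. By the Artin--Rees lemma, this condition passes to submodules. We call $M$ a \emph{lattice} if it is $\Lambda$-free. A lattice is \emph{regular} if $\overline M$ is free over $k[C_3]$. By Nakayama's lemma, a regular lattice is $C_3$-equivariantly a sum of copies of $\Lambda[C_3]$.

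\begin{lem}\label{lem:regular}
The Grothendieck group of $H$-modules is generated by the regular lattices and the $\Lambda(2i)$. There is a regular lattice $P_0$ of rank $3$ that is an iterated extension of modules $\Lambda(2i)$.
\end{lem}

\begin{proof}
The twisted group ring of $C_3$ over $\Lambda$ is local, and $g$ lifts to a projective cover of any $H$-module. This cover is a regular lattice. As $\Lambda$ is a regular ring of dimension $2$, second syzygies are lattices. So it suffices to consider a lattice $M$.

We claim that reduction modulo $\mm$ gives an isomorphism
\begin{equation}\label{eq:tate}
    \bigoplus_{i=0}^2\widehat H^*(C_3;M(2i))\xrightarrow{\ \sim\ }\widehat H^*(C_3;\overline M).
\end{equation}
Let $C$ be the cone of $\Lambda\oplus\Lambda(2)\oplus\Lambda(4)\to k$, and call a complex \emph{null} if its Tate cohomology vanishes. By \eqref{eq:HM}, each $C(2i)$ is null. Now $k$ is the cokernel of the injective equivariant map $v_1\colon\Lambda(-2)/3\to\Lambda/3$, so $C\otimes^L_\Lambda k$ is null. Filtering $\overline M$ by trivial modules, we see that $C\otimes^L_\Lambda\overline M$ is null. Hence $v_1$ acts invertibly on $\bigoplus_i\widehat H^*(C_3;C\otimes^L_\Lambda M(2i)/3)$. But $v_1^2$ lies in $\widehat H^0(C_3;\Lambda(4)/3)$, which is zero by \eqref{eq:HM}. So $C\otimes^L_\Lambda M/3$ is null. Since $3$ kills Tate cohomology, $C\otimes_\Lambda M$ is null, and this is \eqref{eq:tate}.

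Suppose that $M$ is not regular, so that $H^1(C_3;\overline M)\neq0$. As $g$ is unipotent on this group, \eqref{eq:tate} provides a $g$-fixed class in some $H^1(C_3;M(2i))$ with non-zero reduction. It lifts to $H^1(H;M(2i))$, since $\ZZ$ has cohomological dimension one. We obtain an extension of lattices
\[
    0\to M\to M'\to\Lambda(-2i)\to0
\]
whose reduction does not split over $C_3$. Then $\overline{M'}$ and $\overline M$ have the same $C_3$-invariants, so $\sigma$ has the same number $r$ of Jordan blocks on both. The rank has increased by one. Repeating this, we reach a lattice of rank $3r$ with $r$ blocks, which is regular. Starting from $M=\Lambda$ gives $P_0$.
\end{proof}

For a representation $U$ of $H$ over $F$, put $D_i(U)=\det(g\mid U^{\sigma=\xi^i})$. For an $H$-module $M$, evaluate $D_1/D_2$ on the virtual representation $M\otimes^L_\Lambda F$, and let
\[
    \lambda(M)\qin(1+\varpi\breve O)/(1+\varpi^2\breve O)
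\]
be its class. This invariant is multiplicative in short exact sequences. We have $\lambda(\Lambda(i))=1$, because $g\equiv1$ modulo $\varpi^3$.

Let $X$ be a retract of $R^A$ for a $\pi$-finite space $A$. The stabilizer group acts continuously on $E^*(A)$, so the invariants
\[
    M_j=\pi_j(E\otimes_RX)^{\{\pm1\}},\qquad 0\le j\le3,
\]
are $H$-modules. Put $\lambda(X)=\prod_j\lambda(M_j)^{(-1)^j}$.

\begin{prop}\label{prop:obstruction}
If $\lambda(X)=\xi^{\pm1}$, then $\dim X\in\pi_0R$ is not rational.
\end{prop}

\begin{proof}
Let $e=\tau_{\ge0}(E^{h\{\pm1\}})$ and $\ell=\tau_{\le4}e$. The non-zero homotopy groups of $\ell$ are $\pi_0\ell=\Lambda$ and $\pi_4\ell=\Lambda(2)$. Since $\pi_0R=\pi_0e^{hH}$, there is a ring map $\pi_0R\to\pi_0\ell^{hH}$. Modules over $e$ and $\ell$ are not localized.

\emph{Step 1: the dimension is algebraic.} For a ring $B$, the composite $K(B)\to THH(B)\to B$ is a natural map of spectra that extends the dimension function on $\Perf(B)^\simeq$ \cite{HSS}. The fiber of $\ell\to\Lambda$ is $4$-connective, so the fiber of $K(\ell)\to K(\Lambda)$ is $5$-connective \cite{Wal}. We therefore have an $H$-equivariant map
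\[
    K(\Lambda)\to\tau_{\le4}K(\Lambda)\simeq\tau_{\le4}K(\ell)\to\ell.
\]
It induces an additive invariant $\delta\colon K_0(\Perf(\Lambda)^{hH})\to\pi_0\ell^{hH}$. By construction, $\delta(\Lambda\otimes_\ell Y)=\dim Y$ for every $H$-equivariant perfect $\ell$-module $Y$.

Put $Y=\tau_{\ge0}(E^{h\{\pm1\}}\otimes_RX)$. This is a perfect $e$-module, because $\pi_*e=\Lambda[v]$ is a regular ring, where $|v|=4$. Inverting $v$ recovers $E^{h\{\pm1\}}\otimes_RX$, and the homotopy groups of $\Lambda\otimes_eY$ are $M_0,\dots,M_3$. So the image of $\dim X$ in $\pi_0\ell^{hH}$ is $\sum_j(-1)^j\delta(M_j)$. The same argument for $\Sigma^{-4i}R$ shows that $\delta(\Lambda(2i))=1$.

Suppose now that $\dim X$ is rational. By Lemma~\ref{lem:regular}, there are regular lattices $P$ and $P'$ such that $\lambda(P)/\lambda(P')=\lambda(X)$ and $\delta(P)-\delta(P')$ is rational. Mapping to $\Lambda$, we see that this rational number is the difference of the ranks, say $3r$. Since $\delta(P_0)=3$,
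\begin{equation}\label{eq:delta}
    \delta(P)-\delta(P')=r\,\delta(P_0).
\end{equation}

\emph{Step 2: lifting along the norm.} Let $B$ be a ring with an $H$-action. Let $Y$ be an $H$-equivariant $B$-module that is $C_3$-equivariantly a finite sum of copies of $B[C_3]$. Then $Y\otimes_BY^\vee$ is induced, so its $C_3$-norm map is invertible. Apply the inverse of the norm to the coevaluation, and then apply the evaluation. This gives an element
\[
    \widetilde{\dim}\,Y\qin\pi_0(B_{hC_3})^{h\ZZ}
\]
whose norm is $\dim Y$. It is additive in $Y$ and compatible with base change. Every regular lattice lifts to such a module over $\ell$, since free modules over the twisted group ring lift, and so do isomorphisms between them.

For $B=\ell$, the norm $\pi_0(\ell_{hC_3})^{h\ZZ}\to\pi_0\ell^{hH}$ is injective. Indeed, by \eqref{eq:HM}, the only classes in degrees $1$ and $2$ of the Tate spectral sequence of $\ell$ are the multiples of $\alpha b$ and of $b^{-1}$. These cancel by $d_5$. So $\pi_1\ell^{tC_3}=\pi_2\ell^{tC_3}=0$, and hence $\pi_1(\ell^{tC_3})^{h\ZZ}=0$.

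It follows that \eqref{eq:delta} holds for $\widetilde{\dim}$ of the lifts as well. Base change along $\ell\to k$, where $\pi_0(k_{hC_3})^{h\ZZ}=H_0(C_3;k)\oplus H_1(C_3;k)$. Writing $h$ for the second component of $\widetilde{\dim}$, we get
\begin{equation}\label{eq:h}
    h(\overline P)-h(\overline{P'})=r\,h(\overline{P_0}).
\end{equation}

\emph{Step 3: computing $h$.} Over $k$, the construction of Step 2 gives maps $BGL_m(k[C_3])\to\Omega^\infty k_{hC_3}$, compatible with direct sums. The invariant $h$ is their effect on the loop defined by $g$. Since $k[C_3]$ is a commutative local ring, $h$ is a homomorphism $k[C_3]^\times\to H_1(C_3;k)$ applied to the determinant of $g$.

We have $h(\sigma)\neq0$. Indeed, the coevaluation of the permutation module on a $C_3$-torsor is the norm of a single diagonal element. So on such modules $\widetilde{\dim}$ is the Hurewicz map $BC_3\to\Omega^\infty k_{hC_3}$. We also have $h(1+c(\sigma-1)^2)=0$ for $c\in k$. Indeed, inversion of $C_3$ fixes $(\sigma-1)^2=1+\sigma+\sigma^2$ and negates $H_1(C_3;k)$.

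For a regular lattice $Q$, write the $\breve O[C_3]$-linear determinant of $g$ on $Q\otimes_\Lambda\breve O$ as
\[
    a_0+a_1(\sigma-1)+a_2(\sigma-1)^2,\qquad a_0\equiv1 \pmod\varpi.
\]
Evaluating at $\sigma=\xi$ and $\sigma=\xi^2$ gives $\lambda(Q)=1+a_1\varpi$. The same holds for a ratio of two such determinants. Now $\xi^{-1}\equiv1+\varpi$ modulo $\varpi^2$. So if $\lambda=\xi^{-m}$, the determinant reduces modulo $\varpi$ to $\sigma^m(1+c(\sigma-1)^2)$ for some $c$, and $h=m\,h(\sigma)$. Since $\lambda(P_0)=1$ and $\lambda(P)/\lambda(P')=\xi^{\pm1}$, the right side of \eqref{eq:h} vanishes and the left side does not. This is a contradiction.
\end{proof}

\subsection{The prime three}

Let $N=O/\varpi^5=\ZZ/27\oplus(\ZZ/9)\varpi$, with the norm form
\[
    q(y+z\varpi)=y^2+3z^2\qin\ZZ/27.
\]
Let $\beta$ be the symmetric bilinear form with $\beta(v,v)=q(v)$. It is non-degenerate and invariant under $W=\mu_3\subset O^\times$. Put $G=N\rtimes W$.

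The space $BG\times_{BW}BG$ carries two tautological classes $x,y\in H^1(-;N)$. Choose a primitive root of unity $\omega\in R^0(B^2\ZZ/27)$, and define an endomorphism of $R^{BG}$ by
\[
    \cF(f)=\mathrm{pr}_{1!}\bigl(\omega(\beta(x\cup y))\cdot\mathrm{pr}_2^*f\bigr).
\]

We first describe $\cF$ on characters. Under (R4), $\omega$ becomes a character $\psi$ of $H^2(T;\ZZ/27)\simeq\ZZ/27$. It is faithful, because $\int_{B^2C_3}\omega=0$. The functions on $\pi_0\Map(BT,BG)$ split into a product over the homomorphisms $T\to W$. Each factor consists of the $W$-invariant functions on $H^1(T;N)$, where $T$ acts on $N$ through the given homomorphism. On this factor,
\begin{equation}\label{eq:fourier}
    (\cF f)(x)=\frac1{|H^0(T;N)|}\sum_{y\in H^1(T;N)}\psi(\langle x,y\rangle)f(y),
    \qquad\langle x,y\rangle=\beta(x\cup y).
\end{equation}
By Poincar\'e duality, $\langle-,-\rangle$ is perfect and alternating, and $|H^1|=|H^0|^2$. So $\cF^2=1$ on characters.

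\begin{lem}\label{lem:nil}
The endomorphism $\cF^2-1$ of $R^{BG}$ is nilpotent.
\end{lem}

\begin{proof}
We may work over $R_0=\Sph_{K(2)}[\omega_{27}]$. The operator $\cF^2$ is convolution over $BW$ with the element $\phi=\mathrm{pr}_{1!}\,\omega(\beta(x\cup y))$ of $\pi_0B$, where $B$ is the commutative ring $R_0[BN]^{hW}$. The ring $E\otimes B$ is a product of copies of $E[BN]^{hW}$, one for each choice of $\omega$. In each of them $\phi-1$ has vanishing characters, so it is torsion by (R4). By (R2), $\phi-1$ is nilpotent.
\end{proof}

Thus there are complementary idempotents in $\ZZ_{(3)}[\cF]$ that split $R^{BG}=X^+\oplus X^-$, with $\cF$ acting by $\pm1$ on the characters of $X^\pm$.

\begin{prop}\label{prop:gauss}
One of $\lambda(X^+)$ and $\lambda(X^-)$ equals $\xi^{\pm1}$.
\end{prop}

\begin{proof}
Put $U^\pm=\pi_0(E\otimes_RX^\pm)\otimes_\Lambda F$. Over $\overline F$, these are the eigenspaces of \eqref{eq:fourier}. They are representations of $SL(T)$ with finite image, on which $\{\pm1\}\times H$ acts through $T\simeq O$.

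We first check that $\lambda(X^\pm)$ is the class of $(D_1/D_2)(U^\pm)$. Split $U^\pm$ into its even and odd parts for the central element $-1$. Then $M_0\otimes F$ is the even part, $M_2\otimes F$ is the odd part twisted by $\Lambda(1)$, and $M_1$ and $M_3$ are torsion. The twist permutes the $\sigma$-eigenspaces cyclically. Modulo $1+\varpi^2\breve O$, it therefore changes $D_1/D_2$ by $(D_0D_1D_2)^{\pm1}$, a power of the determinant of $g$ on the odd part. This determinant is $1$, because characters of $SL_2(\ZZ_3)$ factor through $SL_2(\FF_3)$ and $g\equiv1$ modulo $3$.

Each $D_i(U^\pm)$ is a root of unity of $3$-power order in $F$, hence a power of $\xi$. So it suffices to show that $D_1/D_2$ is non-trivial on the virtual representation $U^+-U^-$.

Every element of $G$ outside $N$ has centralizer $C_3^2$. Hence the homomorphisms $T\to G$ with non-trivial image in $W$ factor through $T/3$, and $g$ fixes them. They do not contribute to the $D_i$. The remaining part of $U^+-U^-$ has the character
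\[
    \chi(a)=\frac13\sum_{w\in W}\frac1{243}\sum_{x\in\Hom(O,N)}\psi\bigl(\langle w\,x\circ a,\;x\rangle\bigr),\qquad a\in H.
\]

Take $a=\sigma^{\pm1}g^j$ and put $t=a+a^{-1}$. Since $g^j\equiv1+3j\varpi$ modulo $27$, we have
\[
    t\equiv-1\mp9j\pmod{27}.
\]
The elements $1,a$ form a basis of $O$. Hence
\[
    \langle x',x\rangle=\epsilon\bigl(\beta(x'(a),x(1))-\beta(x'(1),x(a))\bigr)
\]
for a unit $\epsilon\in\ZZ_3^\times$ whose class modulo $3$ does not depend on $j$. Put $s=w+w^{-1}\in\{2,-1\}$, so that $2\beta(v,wv)=s\,q(v)$. Substitute $x(1)=v+v'$ and $w\,x(a)=v-v'$. Using $a^2=ta-1$, we get
\[
    \langle w\,x\circ a,\;x\rangle=\epsilon\bigl((t-s)\,q(v)-(t+s)\,q(v')\bigr).
\]
So the inner sum is $\tau(\epsilon(t-s))\,\tau(-\epsilon(t+s))$, where $\tau(c)=\sum_{v\in N}\psi(c\,q(v))$.

Let $\theta=\sum_{y\in\ZZ/3}\psi(9y^2)$, so that $\theta^2=-3$. For a unit $c$, the usual evaluation of quadratic Gauss sums gives
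\[
    \tau(3^ic)=3^{i+2}\leg{c}\theta\quad(i=0,1,2),\qquad\tau(27c)=243.
\]
After division by $243$, the term $w=1$ equals $-3$. If $3\nmid j$, each of the two terms with $w\neq1$ equals $\mp9\leg{j}$. If $3\mid j$, these terms do not depend on $j$. Thus
\[
    \chi(\sigma^{\pm1}g^j)=-1\mp6\leg{j}\qquad(3\nmid j),
\]
and $\chi(\sigma^{\pm1}g^j)$ depends only on the sign and on $j$ modulo $3$.

Consider the virtual representation of $\langle g\rangle$ given by the $\xi$-eigenspace of $\sigma$ minus the $\xi^2$-eigenspace. Its determinant at $g$ is $D_1/D_2$, and its character is
\[
    \vartheta(g^j)=-\frac\varpi3\bigl(\chi(\sigma g^j)-\chi(\sigma^{-1}g^j)\bigr).
\]
This depends only on $j$ modulo $3$, so $\vartheta(g^j)=n_0+n_1\xi^j+n_2\xi^{2j}$ with integers $n_i$. For $3\nmid j$ it equals $4\varpi\leg{j}$. Hence $(n_1-n_2)\varpi=\vartheta(g)-\vartheta(g^2)=8\varpi$, and
\[
    D_1/D_2=\xi^{n_1+2n_2}=\xi^8\neq1. \qedhere
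\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $p\ge5$, the stabilizer group has cohomological dimension $4$, and its cohomology with coefficients in $\pi_tE_2$ vanishes unless $2(p-1)$ divides $t$. So $\pi_0\Sph_{K(2)}=\ZZ_p$, and $u=1$ by \eqref{eq:loops}.

Let $p=3$, and suppose that $u=1$. Each power $\cF^i$ is given by a span of finite $3$-groupoids, weighted by $\omega$ of a class in $H^2(-;\ZZ/27)$. By (R1), its trace is a sum of integrals of the form treated in Corollary~\ref{cor:twisted}. So $\tr(\cF^i)$ is an integer for every $i\ge0$. The dimensions of $X^+$ and $X^-$ are traces of elements of $\ZZ_{(3)}[\cF]$, so both are rational. This contradicts Propositions~\ref{prop:obstruction} and~\ref{prop:gauss}.
\end{proof}

\subsection{The prime two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\Sph=\Sph_{K(n)}$. Taking $C_2$-orbits in (R3) gives
\[
    \Sph[A_3]\simeq\Sph[A_2]\oplus\Sph[\omega_8]_{hC_2}.
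\]
By the norm isomorphism, the last summand is $\Sph[\omega_8]^{hC_2}$, the quadratic subextension of $S_\infty$. Taking dimensions, (R1) and Lemma~\ref{lem:cyc} give $|LA_3|-|LA_2|=2+\eta\zeta$.

It remains to show that $\eta\zeta\neq0$. Let $\Pi$ be a uniformizer of $D$, and restrict to the group $1+\Pi\mathcal O_D$. The class $\eta$ is detected in $H^1(-;\pi_2E_n)$. Modulo the maximal ideal, its class is the homomorphism $t_1$ to $\overline{\FF}_2$ with kernel $1+\Pi^2\mathcal O_D$ \cite[Chapter 6]{Rav}. The class $\zeta$ is detected in $H^1(-;\pi_0E_n)$. Its reduction $\bar\zeta$ is non-zero exactly on the elements of reduced norm $\pm5$ modulo $8$ \cite[\S8]{DH}.

We choose commuting elements $a,a'$ with $t_1(a)\neq0$, $t_1(a')=0$ and $\bar\zeta(a')\neq0$. For $n=1$, take $a=-1$ and $a'=5$. For $n\ge2$, the Eisenstein polynomial $x^n+2x+2$ has a root $x$ in $D$, which is a uniformizer. The reduced norms of $1-x$ and $1+x$ are $5$ and $1$. So we may take $a=1-x$ and $a'=1-x^2$.

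Let $\ZZ^2$ act on $E_n$ through $a$ and $a'$. The homotopy fixed point spectral sequence of $E_n^{h\ZZ^2}$ collapses, and the image of $\eta\zeta$ is detected by the cup product in $H^2(\ZZ^2;\pi_2E_n)$. Modulo the maximal ideal, this product is
\[
    t_1(a)\bar\zeta(a')-t_1(a')\bar\zeta(a)\neq0.
\]
Hence $\eta\zeta\neq0$. It maps to zero in $\pi_0E_n$, so it is not rational.
\end{proof}

\end{document}
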